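\documentclass[letterpaper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newenvironment{innerproof}
 {\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}
 {\end{proof}}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\load}{\operatorname{load}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A Short Proof that Planar Disjoint Shortest Paths\\ is Fixed-Parameter Tractable}
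\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Pilipczuk, Stamoulis, and W\l{}odarczyk proved that \textsc{Disjoint Shortest Paths} with $k$ terminal pairs is solvable in time $2^{\Oh(k\log k)}\cdot n^{\Oh(1)}$ on planar graphs with positive edge weights. We give a short proof of their theorem. In place of their decomposition of the graph into rings, we use a Steiner tree whose branches are read off from minimum-cost flows. A solution that overlaps this tree as much as possible cannot spiral deeply around it, as one sees by taking medians of three real functions. Apart from textbook facts, we rely only on Schrijver's algorithm for cohomology feasibility.
\end{abstract}

\section{Introduction}

An instance of \textsc{Disjoint Paths} consists of a graph $G$ and $k$ pairs of terminals $(s_i,t_i)$, and asks for vertex-disjoint paths joining the pairs. Robertson and Seymour~\cite{RS} showed that the problem is fixed-parameter tractable in $k$. Their argument reroutes paths without regard to length. It therefore does not apply to \textsc{Disjoint Shortest Paths}, where the edges have weights and the $i$th path has to be a shortest $(s_i,t_i)$-path of $G$.

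Eilam-Tzoreff~\cite{ET} introduced this variant and solved it for two pairs. B\'erczi and Kobayashi~\cite{BK} obtained running time $n^{\Oh(k)}$ on planar graphs, directed or not. On general undirected graphs with unit weights, the problem is polynomial for each fixed $k$ but $\mathsf{W}[1]$-hard~\cite{BNRZ,Lochet}. Pilipczuk, Stamoulis, and W\l{}odarczyk then showed that planarity makes it fixed-parameter tractable.

\begin{theorem}[\cite{PSW}]\label{thm:main}
On undirected planar $n$-vertex graphs with positive edge weights, \textsc{Disjoint Shortest Paths} can be solved deterministically in time $2^{\Oh(k\log k)}\cdot n^{\Oh(1)}$.
\end{theorem}

\paragraph*{Our contribution.}
We give a much shorter proof of Theorem~\ref{thm:main}. Most of the work in~\cite{PSW} goes into locating the regions in which a solution may form a deep spiral. That proof develops a theory of dag-cuts and dag-rings, computes an exhaustive ring decomposition, and shows that every spiral creates a ring. It then applies a rerouting lemma of Cygan, Marx, Pilipczuk, and Pilipczuk~\cite{CMPP} in each ring and rebuilds a Steiner tree around the rings.

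Our algorithm never looks for these regions. It builds the Steiner tree in one pass, with one minimum-cost flow per branch, and a single exchange argument (Lemma~\ref{lem:untwist}) takes the place of all the steps just listed. We use no lemma from~\cite{PSW} or~\cite{CMPP}. Like the original proof, ours ends with a call to an algorithm of Schrijver~\cite{Schrijver}, stated as Theorem~\ref{thm:schrijver}.

\paragraph*{Other related work.}
Three recent papers~\cite{Amiri,CQW,LRS} solve \textsc{Disjoint Shortest Paths} on general digraphs with positive lengths in polynomial time for each fixed $k$. Zhao and Xiao~\cite{ZX} do the same for the min-sum problem on undirected graphs. In all of these the exponent of $n$ grows with $k$. Najar and Zabokritskiy~\cite{NZ} solve the planar case with two pairs in linear time. We know of no proof of Theorem~\ref{thm:main} other than the original one.

\section{Techniques}

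We keep the outer plan of~\cite{PSW}, which goes back to Schrijver~\cite{Schrijver} and to Lokshtanov, Misra, Pilipczuk, Saurabh, and Zehavi~\cite{LMPSZ}. Once the topological shape of a solution is known, Schrijver's algorithm finds a solution in polynomial time, also when the paths have to be shortest~\cite{BK}. If the solution can be deformed to cross a known Steiner tree only $k^{\Oh(1)}$ times, then there are only $k^{\Oh(k)}$ shapes to try. The difficulty is to find such a tree, because every solution may be forced to spiral many times around a badly chosen branch.

Our main idea is a way to choose a branch between given vertices $x$ and $y$. We send $N=k!$ shortest paths from $x$ to $y$, spread over the vertices as evenly as possible and drawn without crossings. We call them a \emph{bundle}, and let the branch $R$ be any one of them.

Suppose that in some annulus a solution consists of $m$ parallel paths spiralling around $R$. The bundle could follow the spiral for a few turns, with $N/m$ of its paths on each solution path, and then resume its own route. Since the bundle is optimal, it must already have at most $N/m$ paths through each vertex in the middle of the spiral. So by taking every $(N/m)$th path of the bundle we get $m$ paths that are disjoint there, one of which is $R$. The solution can follow these for one turn, and this increases its overlap with $R$. In the universal cover of the annulus, paths are graphs of real functions, and both detours are given by a median of three functions.

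As in~\cite{PSW}, each new branch joins a terminal to a nearest vertex of the current tree. We observe that rerouting along a branch then never disturbs an earlier one. Hence one extremal solution behaves well with respect to all branches at once.

Rerouting one linkage along another in a ring is an old idea~\cite{CMPP,DSS}, and taking pointwise minima and maxima is a standard way to uncross planar paths and flows; compare~\cite{KNK}. What we add is the choice of the branches, which makes it unnecessary to know where the rings are.

\paragraph*{Organization of the proof.}
Section~\ref{sec:prelim} sets up coordinates in which shortest paths become functions. Section~\ref{sec:balanced} contains the exchange argument, and Section~\ref{sec:crossings} derives a tree with few crossings. Section~\ref{sec:homology} lists the possible shapes and applies Schrijver's algorithm; there we follow~\cite{BK,PSW,Schrijver}.

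\section{Preliminaries}\label{sec:prelim}

\paragraph{Medians.}
We write $\med(u)$ for the middle value of a triple $u\in\rr^3$.

\begin{observation}\label{obs:med}
If $u\le v$ coordinatewise, then $\med(u)\le\med(v)$. If both medians equal $\theta$, then $u_c=v_c=\theta$ for some coordinate $c$.
\end{observation}

For the second part, note that two coordinates of $u$ are at least $\theta$ and two coordinates of $v$ are at most $\theta$. Some coordinate has both properties.

\paragraph{Crossing words.}
Let $\ff_r$ be the free group on $g_1,\dots,g_r$. Let $\calC=(C_1,\dots,C_r)$ be oriented simple curves on the sphere, disjoint except possibly at their ends. Let $\gamma$ be a curve that meets them only in finitely many transversal crossings, away from all ends. Walk along $\gamma$, writing $g_j$ when crossing $C_j$ from its left to its right and $g_j^{-1}$ when crossing it the other way. This gives the \emph{crossing word} of $\gamma$. We denote its value in $\ff_r$ by $\calC(\gamma)$.

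\begin{observation}\label{obs:words}
The element $\calC(\gamma)$ depends only on the homotopy class of $\gamma$, with fixed ends, in the sphere punctured at the ends of $C_1,\dots,C_r$.
\end{observation}

This is standard: a generic homotopy only inserts and deletes adjacent pairs of inverse letters. Whenever we speak of crossings, the curves are tacitly put in general position.

\subsection{Problem definition and basic facts}

The input is a planar graph $G$ with positive edge weights and $2k$ distinct terminals $s_1,t_1,\dots,s_k,t_k$. A \emph{solution} is a tuple $\calP=(P_1,\dots,P_k)$ of vertex-disjoint paths, where $P_i$ is a shortest path from $s_i$ to $t_i$. Components can be treated separately, so we assume that $G$ is connected, simple, and embedded in the sphere. We also attach a new vertex $o$ of degree one anywhere in $G$. No solution uses it.

We view each edge as an interval whose length is its weight, so that the distance $d$ is defined between any two points of $G$. For vertices $x\ne y$, let $D(x,y)$ be the union of all shortest $(x,y)$-paths, with edges directed away from $x$. It is computable in polynomial time, and its directed $(x,y)$-paths are exactly the shortest ones. Since weights are positive, an $(x,y)$-walk of length $d(x,y)$ is a path. This gives the following.

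\begin{observation}\label{obs:exchange}
Replacing a part of a shortest path by a curve in $G$ with the same ends and the same length gives a shortest path. In particular, any shortest path between two vertices of a shortest $(x,y)$-path is itself part of a shortest $(x,y)$-path.
\end{observation}

\subsection{Cylindrical coordinates}

Planar acyclic digraphs with one source and one sink have upward drawings on the sphere; see~\cite{ABBG}. We need the following form of this fact, and only in the analysis.

\begin{lemma}\label{lem:coord}
Let $R$ be a shortest $(x,y)$-path and $L=d(x,y)$. The sphere has coordinates $(h,\theta)\in[0,L]\times\rr/\zz$, called \emph{height} and \emph{angle}, with poles $x$ at height $0$ and $y$ at height $L$, such that $R$ is the meridian $\theta=0$ and every point $u$ of $D(x,y)$ has height $d(x,u)$.
\end{lemma}
\begin{proof}
By the Schoenflies theorem we can choose coordinates that are correct on $R$. We add the rest of $D(x,y)$ one piece at a time. Throughout, every face of the part $H$ built so far is the region between two curves that have common ends and strictly increasing height.

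If $H\ne D(x,y)$, then some shortest $(x,y)$-path has a subpath $Q$ that joins two vertices of $H$ through a face of $H$. The ends of $Q$ have different heights, so they can be joined through this face by a curve $Q'$ of strictly increasing height. By the Schoenflies theorem, a homeomorphism of the face that fixes its boundary carries $Q$ onto $Q'$, with each point $u$ going to height $d(x,u)$. The two new faces have the required form.
\end{proof}

A \emph{band} is the annulus between two heights. A \emph{rising curve} is a curve in $D(x,y)$ along which the height strictly increases. It may begin or end inside an edge, and its length is the difference between the heights of its ends. Away from the poles, it is the graph of a continuous function from heights to $\rr/\zz$. Its \emph{lifts} are the continuous real functions that reduce to this function modulo $1$; any two differ by an integer. The pointwise median of three lifts of rising curves is again a lift of a rising curve, since it is continuous and its graph stays in $D(x,y)$.

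\section{Balanced geodesics}\label{sec:balanced}

Fix vertices $x\ne y$, and put $D=D(x,y)$ and $N=k!$.

\subsection{Bundles}

A \emph{bundle} is a list of $N$ shortest $(x,y)$-paths, with repetitions allowed. The \emph{load} of a vertex is the number of these paths that contain it. The \emph{cost} of the bundle is $\sum_{v\in V(G)}n^{\load(v)}$.

A bundle is \emph{uncrossed} as follows. Replace each edge by parallel strands, one for each path using it. At a vertex other than $x$ and $y$, the entering strands are consecutive in the cyclic order, because by Lemma~\ref{lem:coord} they come from below while the leaving strands go up. Join the $j$th entering strand from the left to the $j$th leaving strand from the left, for every $j$. The result is a bundle with the same loads.

\begin{definition}
A \emph{balanced geodesic} from $x$ to $y$ is any path of an uncrossed bundle of minimum cost.
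\end{definition}

\begin{lemma}\label{lem:compute}
A balanced geodesic from $x$ to $y$ can be found in time $2^{\Oh(k\log k)}\cdot n^{\Oh(1)}$.
\end{lemma}
\begin{proof}
Split each vertex of $D$ into an entry and an exit, joined by $N$ parallel arcs of capacity one and costs $n^j-n^{j-1}$ for $j=1,\dots,N$. The edges of $D$ are free and uncapacitated. As the costs increase with $j$, a minimum-cost integral flow of value $N$ from $x$ to $y$ decomposes into a bundle of minimum cost. Such a flow is found by $N$ augmentations along cheapest paths, on numbers with $\Oh(N\log n)$ bits. Uncrossing needs only the embedding of $G$.
\end{proof}

\subsection{Rerouting inside a band}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:untwist}
Let $R$ be a balanced geodesic from $x$ to $y$, with coordinates as in Lemma~\ref{lem:coord}, and let $B$ be a closed band avoiding the poles. Let $C_1,\dots,C_m$, where $1\le m\le k$, be disjoint rising curves from the bottom of $B$ to its top. Suppose that a lift of one of them takes values at least $9$ apart at its two ends. Then there are disjoint rising curves $C'_1,\dots,C'_m$, where $C'_j$ has the same ends as $C_j$, such that
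\[
R\cap(C_1\cup\dots\cup C_m)\ \subsetneq\ R\cap(C'_1\cup\dots\cup C'_m).
\]
\end{lemma}
\begin{proof}
Let $M=N/m$, which is an integer. The strands of the uncrossed bundle containing $R$ never change their left-to-right order, and the curves $C_j$ are disjoint. So we can number the lifts of the bundle's paths as $(q_\ell)_{\ell\in\zz}$, with multiplicity, and the lifts of the curves $C_j$ as $(p_j)_{j\in\zz}$, so that
\[
q_\ell\le q_{\ell+1},\quad q_{\ell+N}=q_\ell+1,\quad q_0=0,
\qquad\text{and}\qquad
p_j<p_{j+1},\quad p_{j+m}=p_j+1.
\]
By the hypothesis, we can choose $p_0$ and name the boundary heights of $B$ as $a$ and $b$, in one order or the other, so that $p_0(a)\le-4$ and $p_0(b)\ge4$. Throughout $B$ we have
\begin{equation}\label{eq:close}
p_0-1\ \le\ p_{\lfloor\ell/M\rfloor}-q_\ell\ \le\ p_0+1\qquad\text{for all }\ell\in\zz.
\end{equation}
Indeed, the middle term has period $N$ in $\ell$, and for $0\le\ell<N$ both $p_{\lfloor\ell/M\rfloor}-p_0$ and $q_\ell$ lie in $[0,1]$.

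We first reroute the bundle along the curves.

\begin{claim}\label{cl:load}
Every vertex in $B$ whose height $h$ satisfies $|p_0(h)|\le2$ has load at most $M$.
\end{claim}
\begin{innerproof}
On $B$ define
\[
q'_\ell=\med\bigl(q_\ell-3,\ p_{\lfloor\ell/M\rfloor},\ q_\ell+3\bigr).
\]
Then $q'_\ell\le q'_{\ell+1}$ and $q'_{\ell+N}=q'_\ell+1$. By~\eqref{eq:close}, $q'_\ell(a)=q_\ell(a)-3$ and $q'_\ell(b)=q_\ell(b)+3$. So $q'_\ell$ and $q_\ell$ describe curves with the same ends, and substituting the one for the other inside $B$ gives a new bundle.

Consider a vertex $(h,\theta)$ in $B$, with $\theta$ represented by a real number. Its new load is the number of indices $\ell$ with $q'_\ell(h)=\theta$, and these form an interval $[\ell_1,\ell_2]$. If there are more than $M$ of them, then $p_{\lfloor\ell_1/M\rfloor}<p_{\lfloor\ell_2/M\rfloor}$. Observation~\ref{obs:med} then gives $q_{\ell_1}(h)=q_{\ell_2}(h)=\theta\pm3$, so the old load was at least as large. Thus no load increases to a value above $M$.

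Now let $v$ be a vertex as in the claim. At its height, \eqref{eq:close} gives $q'_\ell=p_{\lfloor\ell/M\rfloor}$ for all $\ell$, so the new load of $v$ is at most $M$. If its old load exceeded $M$, its contribution to the cost would fall by at least $(n-1)n^M$. The contribution of each of the other $n-1$ vertices rises by less than $n^M$. This would contradict the minimality of the cost.
\end{innerproof}

Next we reroute the curves along the bundle. On $B$ define
\[
p'_j=\med\bigl(p_j-1,\ q_{jM},\ p_j\bigr).
\]
Then $p'_j\le p'_{j+1}$ and $p'_{j+m}=p'_j+1$. By~\eqref{eq:close}, $p'_j(a)=p_j(a)$ and $p'_j(b)=p_j(b)-1$. So these functions are the lifts of $m$ rising curves $C'_1,\dots,C'_m$ with the required ends.

Suppose two of the new curves meet. As they have no common end, they share a vertex $v$. At its height $h$ we have $p'_j(h)=p'_{j+1}(h)$ for some $j$, this value being the angle of $v$. Since $p_j<p_{j+1}$, Observation~\ref{obs:med} gives
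\[
q_{jM}(h)=q_{(j+1)M}(h)=p'_j(h)\in[\,p_j(h)-1,\ p_j(h)\,].
\]
The first equality shows that $v$ has load at least $M+1$. The inclusion and~\eqref{eq:close} show that $|p_0(h)|\le2$. This contradicts Claim~\ref{cl:load}, so the new curves are disjoint.

Finally, the point of $R$ at height $h$ lies on an old curve exactly when $p_j(h)=0$ for some $j$. In that case it also lies on a new curve:
\begin{itemize}
\item if $j\ge0$, then $q_{jM}\ge0$, so $p'_j(h)=0$;
\item if $j\le-m$, then $q_{(j+m)M}\le0$ and $p_{j+m}(h)=1$, so $p'_{j+m}(h)=0$;
\item if $-m<j<0$, then $0<p_0(h)<1$, so $p'_0(h)=q_0(h)=0$.
\end{itemize}
Moreover, $p_{-1}+p_0$ is negative at $a$ and positive at $b$, so it vanishes at some height $h$. There $p_0(h)-1\le p_{-1}(h)<0<p_0(h)$. Hence no $p_j(h)$ is zero, while $p'_0(h)=0$. So the inclusion is strict.
\end{proof}

\section{Bounding the number of crossings}\label{sec:crossings}

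\subsection{The Steiner tree}

Start with the tree consisting of $o$ alone. While some terminal $x$ is outside the tree, let $y$ be a vertex of the tree nearest to $x$, and add a balanced geodesic from $x$ to $y$. Every other vertex of $D(x,y)$ is strictly closer to $x$ than $y$ is. Therefore
\begin{equation}\label{eq:private}
D(x,y)\text{ meets the tree built so far only in }y.
\end{equation}
In particular, we end with a tree $T$ that contains all terminals. Its \emph{branches} are the added paths $R_1,R_2,\dots$, in this order, and there are at most $2k$ of them. For each branch we fix coordinates as in Lemma~\ref{lem:coord}.

Consider a branch $R$ and a solution $\calP$. If $P_i$ meets $R$, its \emph{core} is the subpath between its first and last vertex on $R$. Its two \emph{tails} are the subpaths from the ends of the core to $s_i$ and to $t_i$; they may be single vertices. If $P_i$ misses $R$, it has no core and counts as one tail. By Observation~\ref{obs:exchange}, every core, suitably directed, is a rising curve.

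\begin{proposition}\label{prop:winding}
If a solution exists, then there is one in which, for every branch, any two values of a lift of a core differ by at most $w=9(4k+1)$.
\end{proposition}
\begin{proof}
For a solution, let $c_r$ be the number of vertices and edges of $R_r$ that it uses. Choose a solution for which $(c_1,c_2,\dots)$ is lexicographically largest. Fix a branch $R=R_r$, a core $C$, and a lift $p$ of $C$.

There are at most $2k$ tails. Their lowest and highest heights cut the range of heights of $C$ into at most $4k+1$ open intervals. By continuity it suffices to prove that $|p(a)-p(b)|\le9$ whenever $a<b$ lie in the same interval. Let $B$ be the closed band between $a$ and $b$. Each tail either misses $B$ or has points both below and above it.

Suppose first that some tail meets $B$. It then contains a curve $\gamma$ that runs within $B$ from bottom to top, and whose interior avoids $R$ and $C$. Follow the height $h$ and the angle $\theta$ along $\gamma$, treating $\theta$ as a continuous real function. Neither $\theta$ nor $\theta-p(h)$ is an integer at an interior point of $\gamma$. So each of them changes by at most $1$, and $|p(a)-p(b)|\le2$.

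Suppose now that no tail meets $B$. Cores end on tails, so each core either misses $B$ or runs across it. Thus the whole solution meets $B$ in at most $k$ disjoint rising curves from bottom to top. If $|p(a)-p(b)|\ge9$, replace these by the curves from Lemma~\ref{lem:untwist}. The new curves stay in $B$ and have the same ends and lengths, so by Observation~\ref{obs:exchange} we obtain a solution. It has a larger $c_r$. By~\eqref{eq:private}, neither the old nor the new curves touch an earlier branch, so $c_1,\dots,c_{r-1}$ are unchanged. This contradicts our choice.
\end{proof}

\subsection{Sketches}

The \emph{nodes} of $T$ are $o$, the terminals, and the ends of the branches. There are at most $4k+1$ nodes. They divide $T$ into at most $4k$ \emph{segments}, each contained in one branch. Cutting the sphere along $T$ gives a polygon $\Pi$ with two sides for each segment. Its corners are copies of nodes, and exactly one corner is a copy of $o$.

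\begin{definition}
A \emph{sketch} is a tuple $\calA=(A_1,\dots,A_k)$ of disjoint simple curves on the sphere, where $A_i$ runs from $s_i$ to $t_i$, contains no other node, and otherwise meets $T$ in finitely many crossings. In $\Pi$ it appears as a set of disjoint chords. It is \emph{taut} if no chord has both ends in the interior of the same side.
\end{definition}

\begin{proposition}\label{prop:sketch}
If a solution exists, then some solution can be deformed into a taut sketch that crosses $T$ only $\Oh(k^4)$ times, by an isotopy of the sphere fixing $o$ and the terminals.
\end{proposition}
\begin{proof}
Take the solution from Proposition~\ref{prop:winding}, and shift each $P_i$ very slightly to its left, keeping its ends in place. This gives a sketch $\calA$. The curve $A_i$ crosses a branch $R$ only next to common vertices of $P_i$ and $R$, and at most twice next to each. Let $\omega_i$ be the crossing word of the interior of $A_i$ with respect to the segments, oriented arbitrarily.

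\begin{claim}\label{cl:reduced}
For every branch $R$, the reduced form of $\omega_i$ has $\Oh(k^2)$ letters from segments of $R$.
\end{claim}
\begin{innerproof}
Use the coordinates of $R$. The heights of the nodes divide the sphere into at most $4k$ open bands that contain no node. As $R$ has at most one vertex at each height, only $\Oh(k)$ crossings of $A_i$ with $R$ are next to vertices outside these bands.

Consider one band, and the piece of $A_i$ that spans all crossings next to the vertices of $P_i\cap R$ in this band. This piece closely follows a part of the core of $P_i$. So it stays in the band, and its angle changes by at most $w+1$ from one end to the other. It is homotopic within the band to a curve with monotone angle, which crosses $R$ at most $w+2$ times. Make this replacement in every band. By Observation~\ref{obs:words}, we get a word that has the same value as $\omega_i$ and has $\Oh(kw)=\Oh(k^2)$ letters from $R$. Reducing it only deletes letters.
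\end{innerproof}

If a chord has both ends in the interior of one side, it cuts off a part of $\Pi$ without corners. Choose such a chord for which this part is minimal. The part then contains no other chord, so we can push the chord across the side by an isotopy that fixes all nodes. This cancels two adjacent inverse letters in some $\omega_i$. Repeat until the sketch is taut. Now every $\omega_i$ is reduced, because two adjacent inverse letters would give a chord of the forbidden kind. Summing Claim~\ref{cl:reduced} over the $k$ curves and at most $2k$ branches gives $\Oh(k^4)$ crossings.
\end{proof}

\section{From sketches to solutions}\label{sec:homology}

A \emph{labelling} assigns an element $\lambda(e)\in\ff_k$ to each oriented edge $e$ of $G$, so that the reverse edge $e^{-1}$ gets $\lambda(e)^{-1}$. A sketch $\calA$ defines a labelling $\lambda_\calA$ as follows. If $e$ is not in $T$, put $\lambda_\calA(e)=1$. If $e$ is in $T$, put $\lambda_\calA(e)=\calA(\gamma_e)$, where $\gamma_e$ is a loop based at $o$ that otherwise meets $T$ just once, crossing $e$ from left to right. Since $\Pi$ is a disc, Observation~\ref{obs:words} shows that this value depends only on the oriented segment containing $e$.

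\subsection{Listing the labellings}

We count sketches by bracket words, as in~\cite{PSW}.

\begin{lemma}\label{lem:list}
Given $c\ge2k$, one can list in time $c^{\Oh(k)}\cdot n^{\Oh(1)}$ a family of $c^{\Oh(k)}$ labellings, with words of length $\Oh(c)$, that includes $\lambda_\calA$ for every taut sketch $\calA$ crossing $T$ at most $c$ times.
\end{lemma}
\begin{proof}
Walk around $\Pi$ from the corner $o$, writing an opening bracket at the first end of each chord and a closing bracket at the second. The chords are disjoint, so they join matching brackets. Each corner carries at most one bracket. As the sketch is taut, the interior of each side carries some closing brackets followed by some opening ones, at most $c$ of each. There are at most $8k$ sides and $8k$ corners, hence at most $(3(c+1)^2)^{8k}$ ways to place the brackets.

For each way, draw the chords, glue the two sides of each segment, and trace the curves from $s_1,\dots,s_k$. Discard the choice if the result is not a sketch. Otherwise we know the index and the direction of every chord. The loop $\gamma_e$ can be drawn close to the boundary of $\Pi$, where it crosses a chord exactly when it passes one of its ends. So we can read off $\lambda_\calA(e)$, a word of length $\Oh(c)$.
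\end{proof}

\subsection{Cohomology feasibility}

We need the following special case of Schrijver's algorithm for the cohomology feasibility problem.

\begin{theorem}[Schrijver~\cite{Schrijver}]\label{thm:schrijver}
Let $H$ be a weakly connected digraph, possibly with loops and parallel arcs, with a distinguished vertex $z$. For each arc $a$, let a word $\lambda(a)\in\ff_k$ and a set $\Delta(a)\subseteq\{1,g_1^{\pm1},\dots,g_k^{\pm1}\}$ containing $1$ be given. In time polynomial in $k$ and the size of the input, one can find a map $\psi\colon V(H)\to\ff_k$ with $\psi(z)=1$ and
\[
\psi(u)^{-1}\,\lambda(a)\,\psi(v)\in\Delta(a)\qquad\text{for every arc $a$ from $u$ to $v$},
\]
or decide that no such map exists.
\end{theorem}

The reduction below is Schrijver's, with the edge restrictions of~\cite{BK}.

\begin{lemma}\label{lem:solve}
There is a polynomial-time algorithm that, given a labelling $\lambda$, outputs a solution or fails. It does not fail if $\lambda=\lambda_\calA$ for a sketch $\calA$ obtained from a solution by an isotopy fixing $o$ and the terminals.
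\end{lemma}
\begin{proof}
For an oriented edge $e$, let $e^\star$ be the dual edge from the face on its left to the face on its right. A \emph{turn} is a dual walk that circles a vertex and crosses some consecutive edges at this vertex, each at most once. Labellings extend to dual walks by multiplication. Let $H$ be the digraph on the faces of $G$ with one arc for each $e^\star$ and one for each turn, labelled according to $\lambda$. Let $z$ be the face at $o$. On turns we allow $1$ and all $g_i^{\pm1}$, and on dual edges we allow
\[
\Delta(e^\star)=\{1\}\cup\{g_i: e\in D(s_i,t_i)\}\cup\{g_i^{-1}: e^{-1}\in D(s_i,t_i)\}.
\]
Apply Theorem~\ref{thm:schrijver}. If it returns $\psi$, put $\mu(e)=\psi(f)^{-1}\lambda(e)\psi(f')$ for $e^\star=(f,f')$, and let $E_i=\{e:\mu(e)=g_i\}$. Look for a directed $(s_i,t_i)$-path in each $E_i$, and output these paths if they form a solution. In all other cases, fail.

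Now let $\lambda=\lambda_\calA$, where $\calA$ comes from a solution $\calP$ as in the statement. The isotopy moves a loop at $o$ without passing over a terminal. So by Observation~\ref{obs:words}, $\calA(\gamma)=\calP(\gamma)$ for every loop $\gamma$ at $o$ that avoids the terminals.

Let $\pi(e)=\calP(e^\star)$. This is $g_i$ if $P_i$ traverses $e$, it is $g_i^{-1}$ if $P_i$ traverses $e^{-1}$, and it is $1$ otherwise. The labelling $\pi$ takes allowed values on dual edges. It also does so on turns, since a turn crosses at most two edges of $\calP$, and two such crossings cancel. For each face $f$, choose a curve $\alpha_f$ from $o$ to the dual vertex in $f$ through the interior of $\Pi$, keeping $\alpha_z$ inside $z$. For $e^\star=(f,f')$, the loop $\alpha_f\,e^\star\,\alpha_{f'}^{-1}$ is contractible in $\Pi$ if $e$ is not in $T$, and can serve as $\gamma_e$ if $e$ is in $T$. In both cases
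\begin{equation}\label{eq:shift}
\lambda(e)=\calP(\alpha_f)\,\pi(e)\,\calP(\alpha_{f'})^{-1}.
\end{equation}
Hence $f\mapsto\calP(\alpha_f)$ satisfies all constraints, and the algorithm obtains some map $\psi$.

We have $E_i\subseteq D(s_i,t_i)$ by the choice of $\Delta$. No vertex is incident with two different sets $E_i$. Otherwise some turn would cross exactly two edges with nontrivial $\mu$-labels, of different indices, and its value would have length two. Finally, by~\eqref{eq:shift} and the definition of $\mu$, the values of $\mu$ and $\pi$ on a full turn around a vertex are conjugate. So they have the same exponent sum in $g_i$. This says that at every vertex, out-degree minus in-degree is the same in $E_i$ as in $P_i$. Thus $E_i$ contains a directed $(s_i,t_i)$-path, and these paths are shortest and disjoint.
\end{proof}

\subsection{Wrap-up}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
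Build $T$ by at most $2k$ applications of Lemma~\ref{lem:compute}. List the labellings of Lemma~\ref{lem:list}, where $c=\Oh(k^4)$ is the bound from Proposition~\ref{prop:sketch}. Run the algorithm of Lemma~\ref{lem:solve} on each of them. Any output is a solution, and by Proposition~\ref{prop:sketch} some run succeeds whenever a solution exists. The total time is $2^{\Oh(k\log k)}\cdot n^{\Oh(1)}$.
\end{proof}

\section{Conclusion}

A Steiner tree made of balanced geodesics twists correctly in every deep spiral at once, whatever the number of paths in the spiral, so the spirals never have to be found. The proof uses that $G$ is undirected when it regards every core as a rising curve, whichever way the solution traverses it. We leave open whether a similar choice of tree works for planar digraphs with positive arc lengths.

\end{document}
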